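\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Overcompressive and neutrally stable multidimensional shocks in the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu\`es, M\'etivier, Williams and Zumbrun showed that a curved Lax or undercompressive shock is a limit of exact viscous solutions, provided its profiles satisfy the uniform Evans condition and smooth viscous symmetrizers exist. We remove the restriction on the type of the shock. The result holds for a short time for overcompressive shocks, and on the whole time interval for conservative ones moving into a constant state.

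For systems with analytic coefficients we also dispense with viscous symmetrizers, and we replace the uniform Evans condition by the mere absence of unstable spectrum. Neutral eigenvalues of any multiplicity are allowed. An example shows that this second result, with its error estimate, is false for $C^\infty$ coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks when a curved shock front is a limit of exact solutions of a given viscous regularization. In one dimension this was answered by Goodman and Xin \cite{GX} for weak shocks and by Rousset \cite{R} for spectrally stable Lax shocks. The most general multidimensional result we know is Theorem 1.16 of \cite{GMWZ}, which builds on \cite{GMWZ3,GMWZ4}. Recent work such as \cite{CCVW} concerns planar gas dynamical shocks.

The theorem of \cite{GMWZ} has three restrictions. It excludes overcompressive shocks. It requires the Evans function to have no zero in the closed unstable half-space except a simple one at the origin. And it requires smooth viscous symmetrizers, which can fail to exist for uniformly stable inviscid shocks \cite{GMWZ5}. We remove the first restriction for $C^\infty$ systems and all three for analytic systems.

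An overcompressive shock has a family of profiles with the same endstates, and incoming waves of size $\eps$ change the profile by $O(1)$. For planar waves this phenomenon was studied by Freist\"uhler and Liu \cite{FL}, Zumbrun and Serre \cite{ZS}, and Howard and Zumbrun \cite{HZ}. The linear boundary problem used below, in which each parameter of the family acts as a front, is the variable coefficient form of the one behind the stability determinant of \cite{ZS}.

\subsection{Shocks and profiles}

Consider the $N\times N$ system, not necessarily conservative,
\begin{equation}\label{sys}
\sum_{j=0}^dA_j(u)\D_ju-\eps\sum_{j,k=1}^d\D_j\big(B_{jk}(u)\D_ku\big)=0 .
\end{equation}
Put $\bar A(u,\xi)=A_0^{-1}\sum_{j\ge1}\xi_jA_j$ and $\bar B(u,\xi)=A_0^{-1}\sum\xi_j\xi_kB_{jk}$.

\begin{ass}\label{a1}
The coefficients are $C^\infty$ on an open set $\mathcal U^*$, and $A_0$ is invertible. Either $u=u^2$, or $u=(u^1,u^2)$ with $u^1$ scalar, $A_0^{12}=0$ and $B_{jk}=\mathrm{diag}(0,B^{22}_{jk})$. The eigenvalues of $\bar B^{22}(u,\xi)$ have real part at least $c|\xi|^2$. On open sets $\mathcal U_\pm\subset\mathcal U^*$, those of $i\bar A+\bar B$ have real part at least $c|\xi|^2/(1+|\xi|^2)$.
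\end{ass}

This covers the fully parabolic setting of \cite[Theorem 1.16]{GMWZ}, as well as the Navier--Stokes and MHD viscosities.

Given a front $x_d=\psi(X)$, where $X=(t,y)$, set $x=x_d-\psi$ and $\nu=(-d\psi,1)$. Let $D_j=\D_j+\nu_j\D_x$ for $j<d$ and $D_d=\D_x$. Then \eqref{sys} reads
\[
\cE(u):=\sum A_j(u)D_ju-\eps\cB(u)=0,\qquad \cB(u)=\sum D_j(B_{jk}(u)D_ku).
\]
With $\cA(u,\nu)=\sum\nu_jA_j(u)$, the profile equation is
\begin{equation}\label{prof}
\cA(W,\nu)W'-\Big(\sum\nu_j\nu_kB_{jk}(W)W'\Big)'=0,\qquad z\in\R .
\end{equation}

\begin{ass}\label{a2}
For $|t|\le T_0$ we are given $C^\infty$ functions $\psi$ and $U_\pm\in\mathcal U_\pm$ with $\sum A_j(U_\pm)D_jU_\pm=0$ in $\pm x\ge0$, and $\cA(U_\pm,\nu)$ is invertible on $x=0$. We are also given a smooth family of solutions $W(X,z,m)$ of \eqref{prof} with endstates $U_\pm(X,0)$, where $m\in\R^\ell$, $|m|\le1$. The $\ell$ columns of $Z=\D_mW$ are a basis of the decaying solutions of the linearized profile equation $\cL V=0$. If $u^1$ is present, $\cA^{11}(W,\nu)$ is bounded away from $0$. The functions $U_\pm$, $d\psi$, $W$ do not depend on $(X,x)$ outside a compact set.
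\end{ass}

The transversal Lax and undercompressive shocks of \cite{GMWZ} have $\ell=1$. In that case we take $W(X,z,m)=W(X,z+m,0)$ and allow all $m\in\R$. We call the shock \emph{conservative overcompressive} if $A_j=f_j'$ and $N+\ell$ characteristics enter the front, with $\ell\ge2$. Mixed types are allowed too.

Fix $\beta>0$ such that the nonzero exponents of $\cL$ at $z=\pm\infty$ have real parts larger than $4\beta$ in modulus. For a large integer $\sigma$ let $Y_b=e^{-b\langle z\rangle}C^\sigma_b(\R)$. Define $Y_b^\sharp$ likewise, with one more derivative on $u^1$ and two more on $u^2$. For $0<b<4\beta$ the operator $\cL:Y_b^\sharp\to Y_b$ is Fredholm, with kernel and cokernel independent of $b$. Let $\kappa(X,m)$ be a smooth family of maps onto a Euclidean space whose kernel is the range of $\cL$.

Choose smooth $\theta_\pm(z)$, equal to $0$ for $\pm z\le1$ and to $1$ for $\pm z\ge2$, and write $\theta v=\theta_+v_++\theta_-v_-$. For $v=(v_+,v_-)$ and $\phi(X)\in\R^\ell$ define
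\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma(X,m)(v,d\phi)=\kappa\Big(\cL(\theta v)+\sum_{j<d}\cM_j\D_j\phi\Big),\\
\cM_j=A_j(W)Z-\sum_k\nu_k\big((B_{kj}(W)Z)'+\D_m(B_{jk}(W)W')\big),
\end{gathered}
\end{equation}
where $B_{0k}=B_{k0}=0$. For a transversal profile, $\Gamma=0$ is the linearized Rankine--Hugoniot condition with front perturbation $-\phi$ \cite[Proposition 3.12]{GMWZ}. For a conservative overcompressive shock the cokernel has dimension $N$, so we take $\kappa=\int dz$. Then $\Gamma(v,0)=[\cA v]$ is onto and independent of $m$.

Our inviscid hypothesis is Majda's estimate \cite{Ma}. Here $\|\cdot\|_\gamma$ and $|\cdot|_\gamma$ are the interior and boundary $L^2$ norms with weight $e^{-\gamma t}$.

\begin{ass}\label{a3}
Let $(\tilde U_\pm,d\tilde\psi,\tilde\Gamma)\in C_b^\infty$ be close to $(U_\pm,d\psi,\Gamma(\cdot,0))$ in $W^{1,\infty}$, and let $E_\pm,c\in C_b^\infty$. On any time subinterval, for $H^\infty$ data vanishing near its left end, the problem
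\begin{equation}\label{inv}
\sum A_j(\tilde U_\pm)\tilde D_jv_\pm+E_\pm v_\pm=F_\pm,\qquad \tilde\Gamma(v|_{x=0},d\phi)+c\phi=h
\end{equation}
has a unique $H^\infty$ solution vanishing there. It satisfies
\begin{equation}\label{majda}
\gamma^{1/2}\|v\|_\gamma+|v|_\gamma+|d\phi|_\gamma+\gamma|\phi|_\gamma\le C\big(\gamma^{-1/2}\|F\|_\gamma+|h|_\gamma\big),\qquad\gamma\ge\gamma_0,
\end{equation}
with $C,\gamma_0$ depending only on $\sup|E_\pm|+\sup|c|$. If $\ell\ge2$, the map $v\mapsto\Gamma(X,0)(v,0)$ is onto.
\end{ass}

For $\ell=1$ this is the standard consequence of the uniform Lopatinski condition and smooth \emph{inviscid} symmetrizers; see \cite{Ma,MZ2} and \cite[Section 7]{GMWZ}.

\subsection{Viscous shocks}

Linearize \eqref{sys} about the planar wave $W(X,\cdot,m)$, with $\eps=1$, and take the Laplace--Fourier transform in $(t,y)$. Write $\zeta=(\tau,\gamma,\eta)$ and $\lambda=\gamma+i\tau$. The result is a first order system $\D_zU=G(z,\zeta)U$ for $U=(w,\D_zw^2)$. For $\gamma\ge0$, $\zeta\ne0$, the values at $z=0$ of the solutions decaying at $+\infty$ and at $-\infty$ form spaces of complementary dimensions. The Evans function $D(X,m,\zeta)$ is the determinant of orthonormal bases of these spaces.

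\begin{thm}\label{main}
Make Assumptions \ref{a1}--\ref{a3}, and suppose that one of the following holds for all $(X,m)$.

\textup{(A)} $D\ne0$ for $\gamma\ge0$, $\zeta\neq0$; $|D|\ge c|\zeta|^\ell$ for small $\zeta$, uniformly in $(X,m)$; and viscous symmetrizers exist (Definition \ref{sym}).

\textup{(B)} The $A_j$ and $B_{jk}$ are real analytic, and $D\ne0$ for $\gamma>0$.

\noindent Then there is $T_1\in(0,T_0]$ with the following property. For every $T<T_1$ there are a smooth function $m(X)$ and, for small $\eps$, fronts $\psi^\eps$ and exact solutions $u^\eps$ of \eqref{sys} on $[0,T]\times\R^d$ such that, with $x=x_d-\psi^\eps$,
\begin{equation}\label{rate}
\big|u^\eps-U_\pm(X,x)-W(X,x/\eps,m(X))+U_\pm(X,0)\big|+|\psi^\eps-\psi|\le C\eps\quad\text{in }\pm x\ge0 .
\end{equation}
One can take $T_1=T_0$ if $\ell=1$, and also if the shock is conservative overcompressive and $U_+$ is constant.
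\end{thm}

In particular $(u^\eps,\psi^\eps)$ converges to the inviscid shock in the sense of \cite[Definition 1.13]{GMWZ}. One would like to merge the two cases and assume only $C^\infty$ coefficients and spectral stability. That statement is false.

\begin{thm}\label{counter}
Let $d=2$ and take any planar shock satisfying the hypotheses of Theorem \ref{main}. After a Galilean change of frame, one can adjoin a decoupled $C^\infty$ system and a smooth inviscid solution of it so that Assumptions \ref{a1}--\ref{a3} and the conditions on $D$ still hold, but no family of viscous solutions satisfies \eqref{rate} for any $T>0$.
\end{thm}

Planar shocks to start from are provided by \cite{FS}.

\begin{rem}
1. Case (A) with $\ell=1$ is Theorem 1.16 of \cite{GMWZ}. There the uniform Lopatinski condition follows from the Evans condition \cite[Theorem 1.22]{GMWZ}. Case (B) goes beyond that theorem already for Lax shocks of strictly hyperbolic systems. In (B) the shock itself is only smooth, and the spectral condition is the weakest one compatible with linear stability of the planar waves.

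2. For $\ell\ge2$ we take Assumption \ref{a3} as a hypothesis and do not derive it from the Evans condition. The hypotheses are consistent: they hold for the direct sum of $\ell$ copies of a curved Lax shock covered by \cite{GMWZ}. We do not verify spectral conditions for particular physical profiles.

3. For $\ell\ge2$ the only source of the time restriction is the nonlinear system \eqref{corr} for $m$. We do not know whether $T_1=T_0$ always. As in \cite{GMWZ}, the data are prepared.
\end{rem}

\subsection{Overview of the proofs}

Section 2 constructs approximate solutions with error $O(\eps^M)$. In case (A), Sections 4 and 5 bound the linearized solution operator by a power of $1/\eps$. In case (B) no such bound is available. Section 4 shows instead, by a \L ojasiewicz inequality, that the growth is at most $\exp(C\eps^{a-1})$ for some $a>0$. Section 3 reduces the error below the reciprocal of any such quantity, using only inviscid stability. Section 6 concludes, and the Appendix proves Theorem \ref{counter}.

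Iterating an $\eps$-dependent number of times to get an exponentially small error goes back to Neishtadt \cite{N}. Playing regularity against possible instability is familiar in boundary layer theory \cite{GMM}. The norms of Section 3 are truncated versions of those in \cite{KV}.

\section{Approximate viscous shocks}

With $z=x/\eps$ we look for solutions of the form
\begin{equation}\label{ansatz}
u=\bar u+\eps\big(\theta v(X,x)+V(X,z)\big),\qquad \bar u=W(X,z,m(X))+\theta\,(U-U|_{x=0}).
\end{equation}
The \emph{residual} of $u$ is the pair $\mathrm{Res}(u)=(F,G)$ defined by
\[
\eps F_\pm=\cE(U_\pm+\eps v_\pm),\qquad \cE(u)=\eps\,\theta F+G(X,z).
\]
The function $G$ decays exponentially in $z$, because $u-U_\pm-\eps v_\pm$ does. Taylor's formula expands $F$ and $G$ in powers of $\eps$. The $\eps^{-1}$ term of $G$ vanishes by \eqref{prof}, and the leading terms are
\[
F_0=Lv-\cB(U),\qquad G_0=\cL(\theta v|_{x=0}+V)+\sum\cM_j\D_jm+g(X,z,m).
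\]
Here $L=(L_+,L_-)$ is the linearized hyperbolic operator, and $g$ is smooth and decaying. We can choose $V$ to make both terms vanish exactly when
\begin{equation}\label{corr}
Lv=\cB(U),\qquad \Gamma(X,m)(v|_{x=0},dm)+\kappa g(X,m)=0 .
\end{equation}

\begin{prop}\label{pcorr}
There is $T_1>0$, equal to $T_0$ in the two cases named in Theorem \ref{main}, such that for $T<T_1$ the system \eqref{corr} has an $H^\infty$ solution on a neighborhood of $[0,T]$. Assumption \ref{a3} holds there with $\Gamma(X,m(X))$ in place of $\Gamma(X,0)$.
\end{prop}

\begin{proof}
\textbf{1. The case $\ell=1$.} The equation $G_0=0$ is a linear differential equation for a function asymptotic to $v_\pm+z\D_xU_\pm$. Apart from $dm$, its coefficients and source depend on $(z,m)$ only through $z+m$. Translate $z$, and translate $\kappa$ accordingly. Then $\Gamma$ is independent of $m$, and the boundary condition becomes
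\[
\Gamma(v-m\D_xU,dm)+\kappa g(X,0)=0.
\]
So \eqref{corr} is linear. We solve it by Assumption \ref{a3}, after cutting off the sources near $t=-T_0$.

\textbf{2. Small errors.} Let $\ell\ge2$. Suppose that $(v^0,0)$ solves \eqref{corr} up to errors $(f,h)$, and let $\chi(t)$ vanish near the left end. To remove $\chi(f,h)$ we must solve \eqref{inv} for $(v-v^0,m)$, with additional boundary terms $O(m)(v-v^0,dm)+O(m^2)$.

Differentiation gives the $H^s$ version of \eqref{majda}. So for fixed $s>d+2$ the Picard iterates converge, with $m$ small, if $\chi(f,h)$ is small in $H^s$. In higher norms, the top order term is absorbed by the smallness of $\sup|m|$, and the others by Moser's inequalities and a larger $\gamma$. Hence the limit is in $H^\infty$. It solves \eqref{corr} where $\chi=1$.

\textbf{3. Short time.} Since $\Gamma(\cdot,0)$ is onto in $v$, we can choose the traces of $v^0$ so that $h=0$. Since $\cA$ is invertible on $x=0$, Borel's lemma extends them so that $f$ is flat on $x=0$. A second Borel correction, in $t$, is itself flat on $x=0$ and makes $f$ flat on $t=0$. Let $\chi\in C_0^\infty$ equal $1$ near $0$. Then $\chi(t/r)f\to0$ in $H^s$ as $r\to0$, and step 2 applies.

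\textbf{4. Constant $U_+$.} Now $\Gamma(v,0)=[\cA v]$ is independent of $m$, so the smallness needed in step 2 does not depend on $v^0$. Let $J\subset(-T_0,T_0)$ be a compact interval, and take $v^0$ with $f=0$ on $J$. We can make $h$ small by adding a solution of $L_+v_+=0$, provided the traces of such solutions are dense in $H^s(J\times\R^{d-1})$.

In the original coordinates $L_+$ is a constant coefficient hyperbolic operator on $\R^{1+d}$. Let $\mu$ annihilate the traces of its $H^\infty$ solutions, and solve $L_+^*w=\mu\otimes\delta_{x=0}$ with $w=0$ for large $t$. By the choice of $\mu$, $w$ also vanishes to the left of $J$. By finite propagation speed, $|x|$ is bounded on its support.

Suppose that the support meets $\{x\ne0\}$. For small $r>0$ the function $|x|-r\langle y\rangle$ attains a positive maximum on it. The conormal at that point is close to $\pm\nu$, hence noncharacteristic. This contradicts Holmgren's theorem \cite[Theorem 8.6.5]{H}. So $w$ is supported on the front. As the front is noncharacteristic, $L_+^*w$ would contain a derivative of $\delta_{x=0}$ unless $w=0$. Hence $\mu=0$.
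\end{proof}

From now on $W$, $Z$, $\cL$, $\kappa$, $\Gamma$ and $\bar u$ are evaluated at this $m(X)$.

\begin{prop}\label{wkb}
For every $M$ there is $u^a=\theta u^a_\pm(X,x)+V^a(X,z)=\bar u+O(\eps)$, defined on a neighborhood $J$ of $[0,T]$, whose residual is $O(\eps^M)$ in $H^\infty\times H^\infty(Y_{3\beta})$.
\end{prop}

\begin{proof}
Add terms $\eps^j(v_j,V_j,m_j)$, $1\le j<M$, to $(v,V,m)$. At order $j$ we must prescribe $Lv_j$ and
\[
\cL(\theta v_j|_{x=0}+V_j)+\sum\cM_k\D_km_j+c(X,z)m_j ,
\]
where $c$ is smooth and decaying. Applying $\kappa$ gives a problem \eqref{inv} for $(v_j,m_j)$. We solve it after a cutoff in $t<0$, and then solve for $V_j$. All layer terms lie in $Y_b$ for every $b<4\beta$.
\end{proof}

\section{Exponentially accurate approximate solutions}

In this section the coefficients of \eqref{sys} are analytic. The Evans function is not used.

\begin{prop}\label{exp}
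For all $\delta\in(0,1/5)$ and all $\sigma$ there are $\psi^\eps=\psi+O(\eps^\infty)$ and $u^b$ on $J$ such that $(\eps\D)^\alpha(u^b-\bar u)=O(\eps)$ for $|\alpha|\le\sigma$, and
\[
\|\cE(u^b)\|_{H^\sigma([0,T]\times\R^d)}\le C\exp(-c\,\eps^{5\delta-1}).
\]
\end{prop}

\subsection{Smoothing and norms}

Call a family $a^\eps$ \emph{regular} if, for each $\delta'>\delta$ and each multi-index $\alpha'$,
\[
\sum_{|\alpha|\le1/\eps}\frac{\eps^{\delta'|\alpha|}}{|\alpha|!}\,\|\D^{\alpha+\alpha'}a^\eps\|_{L^\infty}=O(1).
\]
Derivatives are taken in $(X,x)$, and values may lie in a Banach space. We use the following facts and their $L^2$ analogues.

(i) Gevrey cutoffs of order $1+\delta$ are regular. So is $\varphi(\eps^\delta D)a$, if $a$ is bounded in $C_b^\infty$ and $\varphi\in C_0^\infty$ equals $1$ near $0$. It differs from $a$ by $O(\eps^\infty)$.

(ii) Products and analytic functions of regular families are regular. Indeed, the jets of order $\lfloor1/\eps\rfloor$ at a point form a Banach algebra for the above weights, since $\binom\alpha{\alpha'}\le\binom{|\alpha|}{|\alpha'|}$. In this algebra a regular family differs from its value by $o(1)$.

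(iii) If $a^\eps$ is regular and $O(\eps^j)$ in every $C^k$, then $\eps^{-j}a^\eps$ is regular. For $|\alpha|\ge k$ use $\eps^{-j}\le\eps^{-j|\alpha|/k}$, with $k$ large.

After extension across the boundaries, we smooth $\psi$, $u^a_\pm$, $V^a$, $W$, $Z$ and $\kappa$ as in (i), keeping the same names. We also smooth a family $R(X)$ of right inverses of $\cL$ on its range, bounded from $Y_b$ to $Y_b^\sharp$ uniformly for $\beta\le b\le2\beta$. Then $\cL RG=G+O(\eps^\infty)G$ whenever $\kappa G=0$, with a regular error operator. The residual of $u^a$ is $\eps^M$ times an $L^2$-regular family.

Put $n_0=\lfloor\eps^{5\delta-1}\rfloor$ and $\rho(t)=\eps^{2\delta}e^{-K(t+T_0)}$. With constants $\omega\le1\le K$ to be fixed, and $n\le n_0$, define
\[
[f]_\alpha=\frac{\omega^{\alpha_d}}{|\alpha|!}\big\|e^{-Kt}\rho^{|\alpha|}\D^\alpha f\big\|_{L^2},\qquad
\|f\|_{n,j}=\sum_{|\alpha|\le n}(|\alpha|+1)^j[f]_\alpha .
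\]
For functions of $X$ we write $|f|_n$ for the same sum with $j=0$ and $\alpha$ tangential. In $|G|_n$ and $|V|_n$ the values are measured in $Y_{\beta_n}$ and $Y^\sharp_{\beta_n}$, where $\beta_n=\beta(1+n/n_0)$. Regular families act boundedly in these norms, and
\begin{equation}\label{cost}
\begin{gathered}
\|\D f\|_{n-1,j}\le C\eps^{-2\delta}\|f\|_{n,j+1},\qquad |zV|_{n-1}\le Cn_0|V|_n,\\
\big|\sup\nolimits_xf\big|_{n-1}\le C\eps^{-\delta}\|f\|_{n,1/2}.
\end{gathered}
\end{equation}
In the last inequality the supremum is taken inside each term. It follows from
\begin{equation}\label{trace}
\sup\nolimits_x|f|\le q^{1/2}\|f\|_{L^2_x}+q^{-1/2}\|\D_xf\|_{L^2_x},\qquad q=(|\alpha|+1)/(\omega\rho).
\end{equation}

\subsection{The inviscid estimate}

\begin{lem}\label{linv}
If the coefficients of \eqref{inv} are regular, then for small $\omega$, large $K$ and small $\eps$,
\[
\|v\|_{n,1/2}+|v|_n+|d\phi|_n+|\phi|_n\le C\big(\|F\|_{n,-1/2}+|h|_n\big),\qquad n\le n_0 .
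\]
\end{lem}

\begin{proof}
\textbf{1.} The weight in $[\cdot]_\alpha$ is a multiple of $e^{-\gamma_\alpha t}$, where $\gamma_\alpha=K(|\alpha|+1)$. With sums over $|\alpha|\le n$, set
\[
S=\sum\gamma_\alpha^{1/2}[v]_\alpha,\qquad \Phi=\sum\gamma_\alpha^{-1/2}[F]_\alpha,\qquad B=|v|_n+|d\phi|_n+|\phi|_n .
\]
Let $B'$ be the sum of the boundary norms $[v]_\alpha$ with $\alpha_d>0$. The constants below are independent of $\omega$ and $K$.

Apply \eqref{majda} with $\gamma=\gamma_\alpha$ to $\D^\alpha(v,\phi)$ if $\alpha_d=0$, and to $(\D^\alpha v,0)$ otherwise. In an interior commutator $[\D^\alpha,a]\D_jv$ at least one derivative falls on $a$, and $\D a$ is regular. So the commutator is bounded by a convolution of a summable sequence with $\omega^{-1}|\alpha'|[v]_{\alpha'}$, where $|\alpha'|\le|\alpha|$. Moreover $\gamma_\alpha^{-1/2}|\alpha'|\le\gamma_{\alpha'}^{1/2}/K$. Boundary commutators carry a factor $\rho$. Therefore
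\[
S+B\le C\big(\Phi+|h|_n+B'+(\omega K)^{-1}S+\eps^{2\delta}B\big).
\]

\textbf{2.} On $x=0$ differentiate $\D_xv=\cA^{-1}(F-\sum_{j<d}A_j\D_jv-Ev)$. Exchanging a normal derivative for a tangential one gains a factor $\omega$. The traces of $F$ carry a factor $q^{-1}$, and are estimated by \eqref{trace}. This gives
\[
B'\le C\omega(B+B')+CK^{1/2}\eps^\delta\Phi .
\]
Choose $\omega$ small, and then $K$ large.
\end{proof}

\subsection{Proof of Proposition \ref{exp}}

\textbf{1. An approximate inverse.} We use corrections $\dot u=Z\phi+\eps(\theta v+V)$, and measure residuals $f=(F,G)$ by $\|f\|_n=\|F\|_{n,-1/2}+|G|_n$. Writing $\cE'=\cE'(u^a)$, we have
\[
\cE'(Z\phi)=c^\eps\phi+\sum\cM_j^\eps\D_j\phi-\eps\sum_{1\le j,k<d}B_{jk}(u^a)Z\,\D_j\D_k\phi .
\]
Here $\cM_j^\eps=\cM_j+O(\eps)$, and $c^\eps=\cE'Z=O(1)$ because $\cL Z=O(\eps^\infty)$. By (ii) and (iii), both are regular with values in $Y_{3\beta}$.

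Let $L$ now be the hyperbolic linearization at $u^a_\pm$. Given $f$ vanishing near the left end of $J$, define $\dot u=\mathcal Sf$ by
\[
Lv=F,\qquad \kappa G'=0,\qquad V=RG',\qquad
G':=G-\cL(\theta v|_{x=0})-\sum\cM^\eps_j\D_j\phi-c^\eps\phi .
\]
The first two equations form a problem \eqref{inv}. So the left side of Lemma \ref{linv}, and also $|V|_n$, are at most $C\|f\|_n$.

\textbf{2. The linear error.} Consider $\mathrm{Res}'(u^a)\mathcal Sf-f$. Its slow part is $\eps$ times a second order operator with regular coefficients, applied to $v$. By \eqref{cost}, its norm at level $n-2$ is at most
\[
C\eps^{1-4\delta}\|v\|_{n,3/2}\le C\eps^{1-4\delta}n_0\|f\|_n .
\]
Its fast part is a sum of regular multiples of $\eps G'$ and of
\[
\eps\langle z\rangle\D_z^jV,\qquad(\eps\D_X)^i\D_z^jV,\qquad
e^{-3\beta\langle z\rangle}\big\{\eps v,\ (\eps\D)^iv,\ v(X,\eps z)-v(X,0),\ \eps\D^2\phi\big\}.
\]
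Here $i\ge1$, at most two derivatives fall on $V$ or $v$, and at most one falls on $V^1$. By \eqref{cost} these terms are bounded by $C\eps^{1-3\delta}n_0\|f\|_n$. Each further $z$-derivative of $v(X,\eps z)$ costs one level and a factor $C\eps^{1-2\delta}n_0\le1$. So, for some $r=r(d,\sigma)$,
\begin{equation}\label{gain}
\|\mathrm{Res}'(u^a)\mathcal Sf-f\|_{n-r}\le C\eps^\delta\|f\|_n .
\end{equation}

\textbf{3. The quadratic error.} Sobolev embedding bounds the pointwise jet norm of $\mathcal Sf$, at a level lower by a fixed amount, by $\eps^{-C}\|f\|_n$. Apply Taylor's formula in the jet algebra. Each term of the fast part contains a factor decaying like $e^{-\beta_n|z|}$. Increasing $r$, we get
\begin{equation}\label{quad}
\big\|\big(\mathrm{Res}'(u^a+\mathcal S\tilde f)-\mathrm{Res}'(u^a)\big)\mathcal Sf\big\|_{n-r}\le C\eps^{-C_0}\|\tilde f\|_n\|f\|_n
\end{equation}
when $\eps^{-C_0}\|\tilde f\|_n$ is small. The exponent $C_0$ depends only on $d$ and $\sigma$.

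\textbf{4. Iteration.} Take $M$ much larger than $C_0$. Let $\chi(t)$ be a Gevrey cutoff, equal to $0$ near the left end of $J$ and to $1$ for $t\ge0$. Starting from $u_0=u^a$, set
\[
f_j=\mathrm{Res}(u_j)-(1-\chi)\mathrm{Res}(u^a),\qquad u_{j+1}=u_j-\mathcal Sf_j .
\]
By \eqref{gain}, \eqref{quad} and induction, $\|f_j\|_{n_0-rj}\le C2^{-j}\eps^M$. Let $u^b=u_j$ with $j=\lfloor n_0/2r\rfloor$. Passing to fixed Sobolev and $C^\sigma$ norms costs a power of $\eps$ that is independent of $M$. \qed

\section{Estimates by freezing coefficients}

Let $u^b$ be the function of Proposition \ref{exp} in case (B), and $u^b=u^a$ in case (A). We use the variables $(s,y',z)=(t,y,x)/\eps$ and set
\[
\cN(u)=\eps A_0(u)^{-1}\cE(u),\qquad P=\cN'(u^b).
\]
Extend the coefficients of $P$ to all times by composing with a smooth map $\R\to J$ that is the identity on $[0,T]$ and is locally constant for large $|t|$. From now on $\|\cdot\|_\sigma$ is the $H^\sigma(\R^d)$ norm, and $\|w\|_{\sigma,\gamma}=\|e^{-\gamma s}w\|_{L^2(\R;H^\sigma)}$.

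\subsection{Damping}

The next estimate is of a type developed for planar waves by Zumbrun \cite{Z}, using ideas of Kawashima and Goodman.

\begin{lem}\label{damp}
For large $\sigma$ and small $\eps$ there is an energy $E(s,w)\simeq\|w\|_\sigma^2$ such that
\[
\frac{dE}{ds}+cE\le C\|w\|_0^2+C\|f\|_\sigma^2
\]
if $Pw=f$, or if $\cN(u^b+w)-\cN(u^b)=f$ and $\|w\|_\sigma$ is small.
\end{lem}

\begin{proof}
\textbf{1.} Let $g$ and $h$ collect the derivatives of order $\sigma$ of $w^1$ and $w^2$, and put $\vartheta=e^{-\beta\langle z\rangle}$. Then
\begin{align*}
\D_sg+\mathsf a\cdot\nabla g+\mathsf b\cdot\nabla h&=O(\vartheta)g+r_1,\\
\D_sh-\mathsf B:\nabla^2h+\mathsf e\cdot\nabla g&=r_2 .
\end{align*}
The scalar field $\mathsf a$ is the actual transport field, and $\mathsf b,\mathsf B,\mathsf e$ are the coefficients of the linearization at $\bar u$. The remainders satisfy
\[
\|r_1\|_0+\|r_2\|_{-1}\le\mathcal R:=o(1)\big(\|g\|_0+\|h\|_1\big)+C\big(\|w^1\|_{\sigma-1}+\|w^2\|_\sigma+\|f\|_\sigma\big),
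\]
where $o(1)$ is small with $\eps$ and, in the nonlinear case, with $\|w\|_\sigma$.

Let $Q$ have symbol $\mathsf B(\xi)^{-1}i\mathsf e\cdot\xi$ for $|\xi|\ge1$, and set $\tilde h=h+Qg$. Since $Q$ has order $-1$, we have $\|\D_s\tilde h-\mathsf B:\nabla^2\tilde h\|_{-1}\le C\mathcal R$. A Lyapunov symmetrizer $S$ of order $0$ for $\mathsf B(\xi)$ and G\aa rding's inequality give
\[
\tfrac d{ds}\langle S\tilde h,\tilde h\rangle+c\|\tilde h\|_1^2\le C\mathcal R^2 .
\]

\textbf{2.} Substituting $h=\tilde h-Qg$ in the first equation produces a zero order term with symbol $\mathsf d=(\mathsf b\cdot\xi)\mathsf B(\xi)^{-1}(\mathsf e\cdot\xi)$. At a constant state, $\mathsf d$ is the limit as $|\xi|\to\infty$ of the real part of an eigenvalue of $i\bar A+\bar B$, as one sees by taking a Schur complement. So $\mathsf d\ge c-C\vartheta$ by Assumption \ref{a1}.

Near the front, the $z$-component of $\mathsf a$ has a fixed sign $\pm$ and is bounded away from $0$. Put $\varpi=\exp(\mp C_1\int_0^z\vartheta)$ with $C_1$ large. The derivative of this weight absorbs all $O(\vartheta)$ terms, so
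\[
\tfrac d{ds}\langle\varpi g,g\rangle+c\|g\|_0^2\le C\|\tilde h\|_1^2+C\mathcal R^2 .
\]
Take $E=\langle\varpi g,g\rangle+C_2\langle S\tilde h,\tilde h\rangle+C_3\|w\|_0^2$, and absorb $\mathcal R^2$ by interpolation. If $u^1$ is absent, omit $g$.
\end{proof}

\subsection{Frozen resolvents}

Let $P_*(\zeta)$ be the transformed linearized operator about a profile $W(X,\cdot)$ or about a constant state $U_\pm(X,x)$. These form a compact family.

We use the conjugation lemma \cite[Lemma 2.6]{MZ1}. If $G(z,\mu)$ tends exponentially to $G_\pm(\mu)$, then locally in $\mu$ there are invertible matrices on $\pm z\ge0$, tending exponentially to $I$, which conjugate $\D_z-G$ to $\D_z-G_\pm$. They are obtained by a contraction, so they are smooth or analytic in $\mu$ when $G$ is.

\begin{lem}\label{frozen}
Let $\varrho=|\zeta|$ in case \textup{(A)} and $\varrho=\gamma$ in case \textup{(B)}. For each $R$ there are $p$ and $C_R$ such that, for $|\zeta|\le R$, $\gamma\ge0$ and $\varrho>0$,
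\[
\|w\|_{L^2_z}\le C_R\,\varrho^{-p}\|P_*(\zeta)w\|_{L^2_z}+R^{-1}\|\D_zw\|_{L^2_z}.
\]
\end{lem}

\begin{proof}
\textbf{1.} At a constant state, and for bounded normal frequency $\xi$, Assumption \ref{a1} shows that the eigenvalues of the symbol have modulus at least $c(\gamma+|\zeta|^2)$. Use Cramer's rule for $|\xi|\le R$, and the last term for $|\xi|>R$.

For a profile, the same bound shows that the spectra of $G_\pm$ stay at distance at least $c\varrho^{2N}$ from $i\R$. After conjugation, variation of constants bounds $P_*(\zeta)^{-1}$ by $C\varrho^{-C}|D|^{-1}$. This settles case (A). In case (B) we must show that $|D|\ge c\gamma^{p'}$. By compactness it suffices to do so near one profile and one point $(\lambda_0,\eta_0)$ with $\Re\lambda_0=0$.

\textbf{2.} On each half-line, $\cL:Y_\beta^\sharp\to Y_\beta$ is onto with finite dimensional kernel. By the analytic implicit function theorem, all nearby half-line solutions of \eqref{prof}, with nearby endstates and $\nu$, form finite dimensional analytic families. Let $\mu$ collect their parameters and $\eta$. We do not require the two halves to match.

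Let $\Delta=\{|\lambda-\lambda_0|<2r,\ \Re\lambda>0\}$ with $r$ small. Let $\mu$ range over a closed box so small that $D(\mu,\lambda_0+r)\ne0$. The conjugators are analytic near the closure of this domain, and the spectral projectors are semialgebraic functions of $G_\pm$. Hence $|D(\mu,\lambda)|$ is globally subanalytic.

\textbf{3.} The set $\Sigma=\{\mu:\ D(\mu,\cdot)\text{ has no zero in }\Delta\}$ contains the parameters of our profiles. It is closed by Hurwitz's theorem, since $D$ is locally a nonzero multiple of a function holomorphic in $\lambda$, and does not vanish identically. Therefore
\[
h(\gamma)=\min\{|D(\mu,\lambda)|:\ \mu\in\Sigma,\ |\lambda-\lambda_0|\le r,\ \Re\lambda\ge\gamma\}
\]
is positive. Globally subanalytic sets are closed under first order definitions, and a positive globally subanalytic function of $\gamma$ dominates a power of $\gamma$ near $0$ \cite{vdD}. So $h(\gamma)\ge c\gamma^{p'}$.
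\end{proof}

\subsection{Variable coefficients}

\begin{prop}\label{patch}
For each $\gamma_1$ there are $p$ and $a\in(0,1/4)$, with $pa\le1/4$, such that for large $\sigma$ and $0<\gamma\le\gamma_1$
\[
\|w\|_{\sigma,\gamma}\le C\eps^{-pa}\|Pw\|_{\sigma,\gamma}.
\]
In case \textup{(B)} this holds when $\gamma\ge\eps^a$. In case \textup{(A)} it holds when the transform of $w$ is supported in $|\zeta|\ge\eps^a$. The exponents depend only on $\gamma_1$ and on the shock and its profiles.
\end{prop}

\begin{proof}
Fix one admissible value $\sigma_0$ in Lemma \ref{damp}. That lemma gives
\begin{equation}\label{d2}
\|w\|_{\sigma_0,\gamma}+\|\D_sw\|_{0,\gamma}\le C\big(\|w\|_{0,\gamma}+\|Pw\|_{\sigma_0,\gamma}\big).
\end{equation}
Take a partition $\sum\chi_i^2=1$ of space-time at scale $\eps^{-1/3}$. On the support of $\chi_i$, the coefficients of $P$ are within $C\eps^{1/3}$ of those of some $P_*$. We use a profile if the support is within $\eps^{-1/3}$ of the front, and a constant state otherwise.

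Apply Lemma \ref{frozen} to $\chi_iw$ for $|\zeta|\le R$. Estimate the part $|\zeta|>R$ by first derivatives. In case (A), the parts $|\zeta|\le\eps^a/2$ have total norm at most $C\eps^{1/3-a}\|w\|_{0,\gamma}$, as one sees by commuting a frequency cutoff with $(\chi_i)$. Summing squares, we obtain
\[
\|w\|_{0,\gamma}\le C_R\eps^{-pa}\|Pw\|_{0,\gamma}+\big(C_R\eps^{1/3-pa}+C\eps^{1/3-a}+CR^{-1}\big)\big(\|w\|_{2,\gamma}+\|\D_sw\|_{0,\gamma}\big).
\]
Choose $R$ large, which fixes $p$, and then $a$ small. By \eqref{d2} the last term is absorbed. Lemma \ref{damp} then gives every $\sigma\ge\sigma_0$.
\end{proof}

\section{Low frequency analysis}

This section concerns case (A). For small $\zeta$ and $x$, the limiting matrices $G_\pm$ at the states $U_\pm(X,x)$ split smoothly into a slow block $H_\pm=O(|\zeta|)$ and a block with no imaginary eigenvalue \cite[Section 3.2]{GMWZ}. Let $\mathbb E_\pm$ be the subspace of slow modes decaying as $z\to\pm\infty$.

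\begin{defn}\label{sym}
We say that \emph{viscous symmetrizers exist} if the following two conditions hold.

(i) For every $K$ there are Hermitian matrices $\Sigma_\pm$, smooth in $(X,x,\zeta/|\zeta|,|\zeta|)$ for $x$ and $|\zeta|\ge0$ small, such that
\[
\pm\Re(\Sigma_\pm H_\pm)\ge c(\gamma+|\zeta|^2),\qquad(\Sigma_\pm h,h)\ge K\,\mathrm{dist}(h,\mathbb E_\pm)^2-|h|^2 .
\]

(ii) Away from the front, operators $P$ as in Section 4 obey the usual interior estimate. In the unscaled variables, for $w$ supported in $|x|\ge c>0$ and $\gamma$ large,
\[
\gamma\|w\|_\gamma^2+\eps\|\nabla w^2\|_\gamma^2\le C\gamma^{-1}\|\eps^{-1}Pw\|_\gamma^2 .
\]
\end{defn}

Condition (i) is the $K$-family hypothesis of \cite{GMWZ,GMWZ5}, patched by a partition of unity. Condition (ii) enters the proof in \cite{GMWZ} through \cite{GMWZ3}. It holds for constant multiplicities and for symmetric dissipative systems.

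\begin{prop}\label{low}
In case \textup{(A)} there are $\sigma'$ and $\gamma_0$ such that, in the rescaled variables,
\[
\|w\|_{0,\gamma}\le C\eps^{-3/2}\|Pw\|_{\sigma',\gamma},\qquad\eps\gamma_0\le\gamma\le\gamma_1 .
\]
\end{prop}

\begin{proof}
\textbf{1. Reduction to low frequencies.} Take cutoffs $\varphi_j(\zeta/\eps^a)$, equal to $1$ for $|\zeta|\le\eps^a$, with $\varphi_j=1$ near the support of $\varphi_{j+1}$. The commutator $[P,\varphi_j]$ has norm $O(\eps^{1-a})$, with a loss of two derivatives, and $[P,\varphi_j]\varphi_{j+1}=O(\eps^\infty)$. Apply Proposition \ref{patch} successively to the $(1-\varphi_j)w$. Each step gains $\eps^{1/2}$. With Lemma \ref{damp} we get, for some $\sigma'$,
\[
\|(1-\varphi_0)w\|_{0,\gamma}\le C\eps^{-pa}\mathcal R,\qquad\|P\varphi_0w\|_{0,\gamma}\le C\mathcal R,\qquad \mathcal R=\|Pw\|_{\sigma',\gamma}+\eps^2\|w\|_{0,\gamma}.
\]
So we may suppose that $w$ has spectrum in $|\zeta|\le C\eps^a$.

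We return to the unscaled variables and write $\Lambda=|\zeta|$, so that $\gamma_0\le\gamma\le\Lambda\le C\eps^{a-1}$. Symbols may be modified for $\eps\Lambda\ge c$ at the cost of $O(\eps^\infty)$ errors, which we omit. All norms carry the weight $e^{-\gamma t}$.

\textbf{2. Conjugation.} Let $U=(w,\eps\D_xw^2)$, and let $\chi(x)$ be supported in $|x|\le x_0$ and equal to $1$ for $|x|\le x_0/2$. Conjugate $\chi U$ on each side to block form, quantizing the conjugators semiclassically, with $(X,x)$ as parameters. The conjugators can be chosen globally in $X$, because convex combinations of conjugators tending to $I$ are conjugators.

This gives $\tilde U=(u_H,u_P)$ with $u_P=(u_-,u_+)$. Here $u_-$ collects the fast modes that decay away from the front, and $u_+$ those that grow. The equation is
\[
\eps\D_x\tilde U=\mathrm{diag}(H,\mathsf P)\,\tilde U+\eps R_0(X,x,z)\tilde U+\eps\,O(\eps\Lambda\tilde U)+\eps f,
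\]
where $R_0$ is a smooth bounded matrix and $\|f\|\le C\|\eps^{-1}Pw\|+C\|U\|_{|x|\ge x_0/2}$.

As $\mathsf P|_{\zeta=0}$ has no imaginary eigenvalue, $\D_zS+S\,\mathsf P|_{\zeta=0}=R_0^{HP}$ has a smooth bounded solution. Then $v=u_H-\eps Su_P$ satisfies
\begin{equation}\label{Heq}
\D_xv=\eps^{-1}Hv+O(v)+O(\eps\Lambda u_P)+O(f).
\end{equation}
The factor $\eps\Lambda$ in front of $u_P$ will compensate for the vanishing of $D$.

\textbf{3. Fast modes.} On $x=0$ write $u_-=(u_n,u_s)$, where $u_s\in\mathbb C^\ell$ is the component along the columns of $Z$. Set
\[
b=(v,u_n,\eps\Lambda u_s)|_{x=0},\qquad \mathcal F=\|\eps^{-1}Pw\|+\|U\|_{|x|\ge x_0/2}+\|v\| .
\]
Thus $|\eps\Lambda u_-|\le C|b|$ and $\eps|u_-|\le C\gamma^{-1}|b|$. Lyapunov symmetrizers for the two fast blocks give
\[
\|u_-\|\le C\eps^{1/2}|u_-|+C\eps\mathcal F,\qquad \eps^{1/2}|u_+|+\|u_+\|\le C\eps(\mathcal F+\|u_-\|).
\]
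Applying them also to $\eps\Lambda u_P$ and to $xu_P$, we obtain
\begin{equation}\label{fast}
\eps\|u_P\|+\|\eps\Lambda u_P\|+\|xu_P\|\le C\eps^{1/2}|b|+C\eps\mathcal F,\qquad |u_+|\le C\gamma^{-1}|b|+C\eps^{1/2}\mathcal F .
\end{equation}

\textbf{4. The transmission condition.} In the symbol of $[U]=0$, the $\ell$ columns acting on $u_s$ vanish at $\zeta=0$, because $\cL Z=0$ on the whole line. Divide them by $\eps\Lambda$. The condition becomes
\[
\check\Gamma b=O(|u_+|+\gamma^{-1}|b|),
\]
where $\check\Gamma$ is smooth in $(X,\zeta/\Lambda,\eps\Lambda)$.

When $v$ is restricted to $\mathbb E=\mathbb E_+\times\mathbb E_-$, the symbol $\check\Gamma$ is a bounded square matrix whose determinant is comparable to $D/(\eps\Lambda)^\ell$. So at the symbol level $|b|\le C|\check\Gamma b|+C\,\mathrm{dist}(v,\mathbb E)$. For large $K$ it follows that
\[
(\Sigma v,v)+C|\check\Gamma b|^2\ge|b|^2 .
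\]
The symbols $\Sigma,\check\Gamma$ are bounded in $S^0$, and $\eps^{-1}H$ is bounded in $S^1$, uniformly in $\eps$ and $\gamma$. Pair \eqref{Heq} with $\Sigma v$. The sharp G\aa rding inequality and \eqref{fast} give, for large $\gamma_0$,
\[
\gamma\|v\|^2+|b|^2\le C\gamma^{-1}\mathcal F^2 .
\]

\textbf{5.} Apply Definition \ref{sym}(ii) to $w$, cut off in $x_0/4\le|x|\le x_0/2$. The commutator is bounded by $C(\|v\|+\|xu_P\|)$. Hence $\gamma\|U\|_{|x|\ge x_0/2}\le C\mathcal F$. For large $\gamma_0$ we conclude that $\mathcal F+|b|\le C\|\eps^{-1}Pw\|$. By \eqref{fast}, $\|w\|\le C\eps^{-3/2}\|Pw\|$.
\end{proof}

\section{Existence of viscous shocks}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1. The linear Cauchy problem.} Put $\gamma_*=\eps\gamma_0$ in case (A) and $\gamma_*=\eps^a$ in case (B). By Propositions \ref{patch} and \ref{low} and Lemma \ref{damp},
\begin{equation}\label{ap}
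\|w\|_{\sigma',\gamma}\le\eps^{-2}\|Pw\|_{\sigma',\gamma},\qquad\gamma_*\le\gamma\le\gamma_1 .
\end{equation}
Let $w$ be the forward solution of $Pw=f$, with $f$ supported in $0\le s\le s_1\le T/\eps$. By Lemma \ref{damp}, $\|w\|_{\sigma',\gamma_1}$ is finite if $\gamma_1$ is a large constant.

Suppose that $\|w\|_{\sigma',\gamma}$ is finite for some $\gamma\ge\gamma_*$. Apply \eqref{ap} to $\exp(\frac12\eps^2\min(s,k))w$, absorb the commutator, and let $k\to\infty$. This shows that the norm is finite at $\gamma-\eps^2/2$. After finitely many steps we may use \eqref{ap} at $\gamma_*$. Hence
\begin{equation}\label{Theta}
\|w\|_{L^2(0,s_1;L^2)}\le\Theta\|f\|_{L^2(0,s_1;H^{\sigma'})},\qquad\Theta=\eps^{-2}e^{\gamma_*T/\eps}.
\end{equation}

\textbf{2. Choice of accuracy.} Let $\sigma=\sigma'+2$ and $r=\|\cN(u^b)\|_{L^2(0,T/\eps;H^\sigma)}$. We can arrange that $r\le\eps^2\Theta^{-2}$. In case (A), $\Theta\le C\eps^{-2}$, and we take $M$ large in Proposition \ref{wkb}. In case (B), $\Theta=\eps^{-2}\exp(T\eps^{a-1})$, and we take $\delta<a/5$ in Proposition \ref{exp}, with enough derivatives. This is not circular, since $a$ depends only on the shock and its profiles.

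\textbf{3. The nonlinear problem.} Solve $\cN(u^b+w)=0$ with $w=0$ at $s=0$. This is a parabolic system coupled to at most one transport equation, so the solution continues as long as $\|w\|_\sigma$ is small. We have $Pw=-\cN(u^b)+O(\|w\|_\sigma^2)$ in $H^{\sigma'}$. By Lemma \ref{damp} and \eqref{Theta}, the quantity $N_1=\sup_{s\le s_1}\|w\|_\sigma$ satisfies
\[
N_1\le C\Theta\big(r+\eps^{-1/2}N_1^2\big).
\]
By continuity, $N_1\le2C\Theta r\le C\eps^2$ up to $s_1=T/\eps$. So $u^\eps=u^b+w$ is an exact solution satisfying \eqref{rate}. The assertions about $T_1$ are those of Proposition \ref{pcorr}.
\end{proof}

\section{Appendix: A counterexample with smooth coefficients}

We prove Theorem \ref{counter}. Notation is local to this section, and $(t,x,y)$ are Cartesian coordinates. A mode trapped at a crossing of characteristics will feel a viscosity that changes sign. It then obeys an unsolvable equation of the type studied by Kannai \cite{K}.

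\textbf{1. The system.} For real $a,b,c$ and $v\in\mathbb C^4$ consider
\begin{gather*}
a_t=\eps\Delta a,\qquad b_t=\eps\Delta b,\qquad c_t+c_x=\eps\Delta c,\\
v_t+(\bar Zv_2,\,Zv_1,\,Zv_4,\,\bar Zv_3)=\eps v_{xx}+\eps\big(B(a+c)v_y\big)_y+\eps\,h(a,b,c)_{yy}.
\end{gather*}
Here $Z=\D_x-ia\D_y$, $\bar Z=\D_x+ia\D_y$, and
\[
B(s)v=(-sv_1+v_3,\ v_2,\ v_3-v_1,\ v_4).
\]
The function $h\in C_0^\infty$ will be chosen below. The inviscid part is symmetric hyperbolic. Take its solution with $v=0$ and with $a,b,c$ small, compactly supported in space, and equal to $x$, $y$, $t-x$ near the origin.

The viscous symbol is block triangular, so $h$ does not affect its eigenvalues. For $s=0$ we have $\Re B=\mathrm{diag}(0,1,1,1)$. An undamped eigenvector would have to be $e_1$, which is impossible since $Be_1=-e_3$. When the hyperbolic part of the symbol is nonzero, each of its unit eigenvectors has $|v_1|^2\le1/2$. By compactness, Assumption \ref{a1} holds for small $s$.

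Adjoin this system to the given one, with the shock moving so fast that all new characteristics cross it in the same direction. The new components of the profile are constant. Their inviscid transmission problem is solved upstream first and then downstream, so Assumption \ref{a3} persists. Their decaying slow modes all lie on one side and their decaying fast modes on the other. So they multiply $D$ by a nonvanishing factor that is bounded below near $\zeta=0$.

We construct $h$ and $\eps_k\to0$ with the following property. For $\eps=\eps_k$, no viscous solution on the ball of radius $1/k$ about the origin is within $\eps^{2/3}$ of the inviscid one. Step 5 explains how to treat intervals $[0,T]$. Put
\[
\Lambda=\eps^{-5/9},\qquad\mu=\eps\Lambda^2=\eps^{-1/9},\qquad\text{so that }\mu^2\ll\Lambda^{1/2}.
\]

\textbf{2. A subelliptic estimate.} Let $P_0$ be the linear operator acting on $v$ when $a=x$ and $a+c=t$. We claim that
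\begin{equation}\label{sub}
\mu^{1/2}\|v\|+\eps^{1/2}\|v_x\|\le C\|P_0v\|
\end{equation}
in $L^2$, if $v$ is supported in $|t|\le1/2$ and has $y$-frequencies $\eta\in[\Lambda/2,2\Lambda]$.

Fix $\eta$, and write $\mu=\eps\eta^2$ in this step. Then $Z=\D_x+\eta x$ and $\bar Z=-Z^*$. Let $\Pi$ be the projector on $\ker Z=\mathbb Ce^{-\eta x^2/2}$, and let $Q=Z^*(ZZ^*)^{-1}$. We have
\[
QZ=1-\Pi,\qquad Q^*Z^*=1,\qquad\|Q\|\le\eta^{-1/2},\qquad\|Q\D_x\|+\|Q^*\D_x\|\le C.
\]
Set $g=\|P_0v\|+\|v\|+\mu\eps\|v_x\|$. The energy identity gives
\begin{equation}\label{e1}
\eps\|v_x\|^2+\mu\|(v_2,v_3,v_4)\|^2\le g\|v\|+\mu\langle tv_1,v_1\rangle .
\end{equation}
Apply $Q$ to the second equation and pair with $v_1$. Integrate by parts in $t$ and use the first equation. This gives
\begin{equation}\label{e2}
\mu\|(1-\Pi)v_1\|^2=\mu\|v_2\|^2+O(g\|v\|).
\end{equation}
The fourth equation gives $\mu\D_tQ^*v_4=\mu v_3+O(g)$. Hence $\alpha=\Pi v_1+\mu\Pi Q^*v_4$ satisfies $\D_t\alpha-\mu t\alpha=O(g)$. Now
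\[
\|\D_t\alpha-\mu t\alpha\|^2=\|\D_t\alpha\|^2+\mu^2\|t\alpha\|^2+\mu\|\alpha\|^2 ,
\]
so $\mu^{1/2}\|\Pi v_1\|+\mu\|t\Pi v_1\|\le Cg$. With \eqref{e1}, \eqref{e2} and $|t|\le1/2$, we get $\eps\|v_x\|^2+\mu\|v\|^2\le Cg^2$. This implies \eqref{sub}.

\textbf{3. Localization.} Suppose that a viscous solution as in step 1 exists. By interior estimates for the heat equation, the spatial derivatives of order $j$ of $a-x$, $b-y$ and $c-t+x$ are $O(\eps^{2/3-j/2})$. Write the equation for $v$ as $P_\eps v=F:=\eps h(a,b,c)_{yy}$.

At $y$-frequencies of size $\Lambda$, the operator $P_\eps-P_0$ is bounded, because $\eps^{2/3}\Lambda\to0$. It is pseudolocal modulo $O(\eps^\infty)$, because $\eps^{-1/2}/\Lambda$ is a positive power of $\eps$.

Take increasing cutoffs $\chi_j$ in $(t,x,y,D_y/\Lambda)$ about $(0,0,0,1)$. Let $N_j$ be the left side of \eqref{sub} for $\chi_jv$. Then
\[
N_j\le C\|\chi_jF\|+C_j\mu^{-1/2}N_{j+1}+O(\eps^\infty).
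\]
Interior parabolic estimates bound the $N_j$ by a fixed power of $1/\eps$. Iterating, we get
\begin{equation}\label{loc}
\|\chi_0v\|\le C_M\mu^{-1/2}\max_{j\le j(M)}\|\chi_jF\|+C_M\eps^M\qquad\text{for every }M.
\end{equation}

\textbf{4. The contradiction.} Let $h=\sum h_k$, where $h_k$ is a fixed cutoff, equal to $1$ near $0$, times
\[
\eps_k^{k+1}e^{i\Lambda_kb-\Lambda_ka^2/2}\,e_1 .
\]
If the $\eps_k$ decrease fast enough, then $h\in C_0^\infty$. At $\eps=\eps_k$, the terms $j<k$ contribute $O(\eps^\infty)$ at frequency $\Lambda$, uniformly over the solutions considered. The terms $j>k$ are negligible if $\eps_{k+1}\le\eps_k^{k+10}$. With $\mathsf m=\mu\eps^{k+1}$, the $k$th term contributes to $F$
\[
-\mathsf m\,e^{-\Lambda x^2/2}\big(e^{i\Lambda y}+o(1)\big)e_1 .
\]
By \eqref{loc}, $\|\chi_0v\|\le C\mathsf m\,\mu^{-1/2}\Lambda^{-1/4}$.

Let $\chi\ge0$ be a cutoff with small support, equal to $1$ near $0$, and set
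\[
\varphi=\chi(t,x,y)\,e^{i\Lambda y-\mu t^2/2-\Lambda x^2/2}\,(1,0,0,\mu x).
\]
In $P_0^*\varphi$ the terms of order $\mu$ cancel, in both the first and the third component. Thus $\|P_\eps^*\varphi\|\le C\|\varphi\|\le C(\mu\Lambda)^{-1/4}$. Also $\chi_0P_\eps^*\varphi=P_\eps^*\varphi+O(\eps^\infty)$. It follows that
\[
c\,\mathsf m\,\mu^{-1/2}\Lambda^{-1/2}\le|\langle F,\varphi\rangle|=|\langle v,P_\eps^*\varphi\rangle|\le C\mathsf m\,\mu^{-3/4}\Lambda^{-1/2}.
\]
The constants depend only on $k$ and $h_1,\dots,h_{k-1}$. Choosing $\eps_k$ small enough gives a contradiction.

\textbf{5. All intervals $[0,T]$.} It remains to place such obstructions at positive times tending to $0$. Replace $B(a+c)$ by $B(a+c-\vartheta(b))$, where $\vartheta$ is smooth and small, and equals constants $t_k\downarrow0$ on disjoint intervals about points $y_k\to0$. Near $(t_k,0,y_k)$ the operator is then a translate of the one above. Choose $\eps_k$ by the argument of steps 3 and 4, applied on a small ball about that point contained in $0<t<2t_k$. Every strip $0<t<T$ contains all but finitely many of these balls, so \eqref{rate} fails. \qed

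\end{document}
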